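# The lattices of attractors of polynomial differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a single one-parameter family of dissipative polynomial vector fields on $\mathbb R^{20}$ in which every countable bounded distributive lattice occurs as the lattice of nonempty attractors. For rational coefficients we obtain an exact classification: the lattices that occur are the recursively presented ones. Consequently, there is a rational polynomial vector field whose lattice of attractors has no computable copy, and deciding whether two such fields have isomorphic lattices of attractors is $\Sigma^1_1$-complete.

## 1. Introduction

An *attractor* of a dynamical system on a compact metric space $X$ is a set $\omega(U)$ with $\omega(U)\subset\operatorname{int}U$. The attractors form a countable bounded distributive lattice $\mathsf{Att}(X)$ [KMV1]. This lattice encodes all Morse decompositions, and its Priestley dual is the ordered space of chain components [KV].

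Kalies, Mischaikow and Vandervorst [KMV2] ask whether all of this algebraic structure can be captured by computation. They prove that each *finite* sublattice appears in a combinatorial model once the grid is fine enough. This leaves open what the whole lattice can be for a system given by explicit equations, and how much of it computation determines. We address both questions for polynomial vector fields.

### Previous results

Cintioli, Della Corte and Farotti [CDF] study which linear orders occur as posets of chain components of topological systems. I know of no classification for analytic or polynomial systems.

Attractors and basins of computable systems can be noncomputable as sets [RS, GZ]. Individual trajectories of polynomial vector fields can simulate Turing machines [GCB, CMP].

The strongest results on all trajectories of a rational polynomial field are the recent solutions of Arnold's stability problem. Korda [Ko] proved that Lyapunov stability and global asymptotic stability are undecidable. Shevchenko, Liu and Liu [SLL] proved that global asymptotic stability is $\Sigma^0_1$-complete for homogeneous fields. These results concern the stability of one equilibrium. Here we prescribe the entire lattice of attractors.

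### Results

*Lattice* means bounded distributive lattice, possibly with one element. A lattice is *recursively presented* if it is given by generators $g_0,g_1,\dots$ and a computably enumerable (c.e.) set of relations.

A vector field $F$ on $\mathbb R^d$ is *dissipative* if it is forward complete and some ball absorbs every bounded set. Then $\mathsf{Att}(F)$ denotes the lattice of attractors of the flow on its global attractor, and $\mathsf{Att}^+(F)=\mathsf{Att}(F)\setminus\{\varnothing\}$.

A *rational family* is a vector field $F_t(q)$, $t\in[0,1]$, whose components are polynomials in $(q,t)$ with rational coefficients. We write $S_t$ for the maximal invariant set of $F_t$ in the shell $\frac12\le |q|\le\frac72$. The family is *standard* if, for every $t$, the field $F_t$ is dissipative, the origin is a hyperbolic sink, and $S_t$ is isolated and is the repeller dual to $\{0\}$.

**Theorem A (universality).** *There is a standard rational family $F_t$ on $\mathbb R^{20}$ with $\mathsf{Att}^+(F_t)\cong\mathsf{Att}(S_t)$ for all $t$, such that:*

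1. *every countable lattice is isomorphic to $\mathsf{Att}^+(F_t)$ for some $t$;*
2. *every recursively presented lattice is isomorphic to $\mathsf{Att}^+(F_t)$ for a rational $t$ that can be computed from the presentation.*

So this one family contains the attractor lattice of every continuous map on every compact metric space.

A set is *effectively closed* if its complement is the union of a c.e. family of basic open sets (rational boxes or cylinders). A *computable system* is a bounded effectively closed $X\subset\mathbb R^d$ with a computable map $f:\mathbb R^d\to\mathbb R^d$ such that $f(X)\subset X$.

**Theorem B (classification).** *For a lattice $L$ the following are equivalent.*

- (a) *$L$ is recursively presented.*
- (b) *$L$ is the attractor lattice of a computable system.*
- (c) *$L\cong\mathsf{Att}(S)$ for an isolated invariant set $S$ of a polynomial vector field with rational coefficients.*
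- (d) *$L\cong\mathsf{Att}^+(F)$ for a dissipative polynomial vector field $F$ with rational coefficients.*

*With real coefficients, each of* (c) *and* (d) *holds exactly when $L$ is countable.*

**Corollary C.** *The family in Theorem A can be chosen to have the following properties.*

1. *For some rational $t$, the lattice $\mathsf{Att}(F_t)$ is not isomorphic to any computable lattice.*
2. *The set of rational pairs $(t,t')$ with $\mathsf{Att}(F_t)\cong\mathsf{Att}(F_{t'})$ is $\Sigma^1_1$-complete.*
3. *The set of rational $t$ for which $F_t$ has finitely many attractors is $\Sigma^0_3$-complete.*
4. *Every isomorphism-invariant property of $\mathsf{Att}(F_t)$ that holds for some, but not all, rational $t$ is undecidable.*
5. *The set of real $t$ for which $F_t$ has countably many chain components is not Borel.*
6. *No algorithm, given a rational $t$ for which $F_t$ has at most three nonempty attractors, outputs a finite list of attracting neighborhoods representing all of them.*

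In item 6, neighborhoods are finite unions of closed rational boxes, intersected with the ball $|q|\le4$. In particular, the resolution whose existence is proved in [KMV2] has no computable bound.

These results come from one realization theorem. Order $2^{\mathbb N}$ coordinatewise. For a closed set $P\subset2^{\mathbb N}$, let $\mathcal L(P)$ be the lattice of relatively clopen up-sets of $P$.

**Theorem D.** *Let $P\subset[0,1]\times2^{\mathbb N}$ be effectively closed, with slices $P_t$. There is a standard rational family on $\mathbb R^{20}$ such that*
$$\mathsf{Att}^+(F_t)\cong\mathsf{Att}(S_t)\cong\mathcal L(P_t)\qquad\text{for every }t\in[0,1].$$

For example, every effectively open subset of $[0,1]$ is the set of parameters at which some rational family is globally asymptotically stable.

The fields constructed here have exactly one minimal nonempty attractor. We do not classify $\mathsf{Att}(F)$ for dissipative fields with several minimal attractors, and we have not optimized the dimension.

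### Method

Stacks can be stored in real numbers by affine maps, as in Moore [Mo]. Polynomial approximation destroys the exact cancellation between a push and a pop. We restore it by realizing these operations as monodromies of a linear differential equation, which depend only on homotopy classes of paths. (For monodromy as a model of computation, see also [Li], which we do not use.) A radial equation, in the spirit of Wilson's plug [Wi], sends every orbit that is not a computation to the origin. The homogenization used for this is classical and also appears in [Ko].

We then design a machine whose bi-infinite runs can all be described. Its recursive skeleton follows Hooper [Ho] and the reversible versions in [KO, COT]; see also [Je]. Real numbers are coded by balanced words, as in Kari [Ka]. One non-returning mode of the machine produces the prescribed order between chain components.

## 2. Preliminaries

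We use the following standard facts about flows and homeomorphisms of compact metric spaces [Co, KMV1].

- Each attractor $A$ has a compact invariant dual repeller $A^*$, disjoint from $A$. If $p\notin A$ then $\alpha(p)\subset A^*$, and if $p\notin A^*$ then $\omega(p)\subset A$. In particular,
$$\text{if }\alpha(p)\text{ meets }A,\text{ then }A\text{ contains the orbit closure of }p.\tag{1}$$
- Intersection with $A^*$ is an isomorphism from the attractors containing $A$ onto $\mathsf{Att}(A^*)$.
- A flow, its time-one map, and its return map to a global cross-section have isomorphic attractor lattices.
- An attractor of a dissipative field attracts a neighborhood of itself in $\mathbb R^d$.

We also use effective compactness. Inclusion of a bounded effectively closed set in an effectively open set is a c.e. condition. Projections of effectively closed sets along $[0,1]$ or $2^{\mathbb N}$ are effectively closed.

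**Lemma 2.1.** *Let $L$ have generators $g_0,g_1,\dots$ and relations $\mathcal R$. Let $P$ be the set of $x\in2^{\mathbb N}$ such that the assignment $g_n\mapsto x_n$ satisfies $\mathcal R$. Then $P$ is closed and $L\cong\mathcal L(P)$. If $\mathcal R$ is c.e., then $P$ is effectively closed, uniformly in $\mathcal R$.*

*Proof.* Each relation defines a clopen set, which gives the claims about $P$. Send a lattice term to the set of $x\in P$ at which it equals $1$. This is a homomorphism $L\to\mathcal L(P)$, and it is injective by the prime ideal theorem.

Let $\Delta$ be a clopen up-set. For $x\in\Delta$ and $x'\in P\setminus\Delta$ there is $n$ with $x_n=1$ and $x'_n=0$. By compactness, some finite meet of generators equals $1$ at $x$ and vanishes on $P\setminus\Delta$. By compactness again, a finite join of such meets defines $\Delta$. ∎

**Proposition 2.2.** *The attractor lattice of a computable system $(X,f)$ is recursively presented.*

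*Proof.* Let $\mathcal U$ consist of the finite unions $U$ of bounded open rational boxes with $f(X\cap\overline U)\subset U$. This family is c.e. and closed under union and intersection. The set $A_U=\bigcap_nf^n(X\cap\overline U)$ is an attractor, and it is the maximal invariant subset of $X\cap U$. The map $U\mapsto A_U$ preserves joins and meets.

Every attractor $A$ has an attracting block: a compact $B\subset X$ with $f(B)\subset\operatorname{int}_XB$ and $\omega(B)=A$ [KMV3]. Choosing $U$ with $f(B)\subset U$ and $X\cap\overline U\subset B$ gives $A=A_U$.

Finally, $A_U\subset A_V$ if and only if $f^n(X\cap\overline U)\subset V$ for some $n$, which is a c.e. condition. So the set of all true relations among the generators $A_U$ is c.e. ∎

## 3. Polynomial flows that run affine machines

Put $\lambda=e^{-2\pi}$ and $\tau(t)=e^{-\pi}t$. Define maps of $\mathbb C$ by
$$D(y)=\lambda y,\qquad T(y)=y+1,\qquad T'(y)=y+\tau(t).$$

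An *affine machine with $k$ registers* is a finite directed graph in which each edge $h$ carries $k$ words in $D^{\pm1},T^{\pm1},T'^{\pm1}$. These define a map $g^t_h:\mathbb C^k\to\mathbb C^k$ acting coordinatewise. Let $\Omega$ be the space of bi-infinite paths $\eta$, with shift $\sigma$, and put
$$\Psi_t(\eta,y)=(\sigma\eta,\,g^t_{\eta_0}(y)).$$

**Lemma 3.1.** *For every affine machine there are a rational family $W_t$ on $\mathbb R^3\times\mathbb C^k$ and compact sets $\Lambda_0,\Lambda,N\subset\mathbb R^3$, with $\Lambda_0\subset\Lambda\subset\operatorname{int}N$, such that:*

- (a) *$\Lambda\times\mathbb C^k$ is invariant and contains every entire orbit in $N\times\mathbb C^k$;*
- (b) *$\Lambda_0\times\mathbb C^k$ is a global cross-section of the flow on $\Lambda\times\mathbb C^k$, and in coordinates $(\eta,y)$ depending continuously on $t$ its return map is exactly $\Psi_t$.*

*Proof.* **The control.** A Smale horseshoe with any number of strips is a return map of a smooth vector field on a solid torus in $\mathbb R^3$. It persists, as a locally maximal set conjugate to a full shift, under $C^1$-small perturbations [KH]. We may therefore take the field to be a rational polynomial field $V$.

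The space $\Omega$ is locally maximal in the full shift on the edges. Hence $V$ has an isolated invariant set $\Lambda$ with a global cross-section $\Lambda_0\cong\Omega$ whose return map is $\sigma$. Topologically, $\Lambda$ is the mapping torus of $\sigma$.

**The monodromy.** On $\mathbb C\setminus\{0,\pm1\}$, with base point $z_*=\frac12$, consider
$$\frac{d\zeta}{dz}=\frac{i\zeta}{z}+\frac1{z-1}+\frac t{z+1}.\tag{2}$$
Continuation around $0$ is an affine map with linear part $e^{-2\pi}$. Let $\zeta_*(t)$ be its fixed point. On the slit plane $-\frac{3\pi}2<\arg z<\frac\pi2$ we have
$$\frac d{dz}(z^{-i}\zeta)=z^{-i}\Big(\frac1{z-1}+\frac t{z+1}\Big).$$
By the residue theorem, simple positive loops in this domain around $1$ and $-1$ add $2\pi i$ and $2\pi i\,e^{-\pi}t$, respectively, to $z^{-i}\zeta$. In the coordinate
$$y=z_*^{-i}\,(\zeta-\zeta_*(t))/(2\pi i)\tag{3}$$
the three monodromies are therefore $D$, $T$ and $T'$. For each edge $h$ and register $j$, choose a loop $\beta_{h,j}$ at $z_*$ whose monodromy is the $j$th word on $h$. These loops do not depend on $t$.

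**The coupling.** Define a continuous map $z_j^0:\Lambda\to\mathbb C\setminus\{0,\pm1\}$ by sending the orbit segment from $\eta$ to $\sigma\eta$ along $\beta_{\eta_0,j}$. Approximate $z_j^0$ by a polynomial $z_j:\mathbb R^3\to\mathbb C$ with coefficients in $\mathbb Q(i)$, so closely that the straight-line homotopy between them on $\Lambda$ avoids $0,\pm1$. Put $Q=\prod_j|z_j(z_j^2-1)|^2$ and define $W_t$ by
$$\dot\xi=QV,\qquad \dot\zeta_j=Q\,dz_j(V)\Big(\frac{i\zeta_j}{z_j}+\frac1{z_j-1}+\frac t{z_j+1}\Big).$$
The factor $Q$ clears the denominators, so this is a rational family. Let $N$ be an isolating neighborhood of $\Lambda$ on which $Q>0$. Then (a) holds.

Along an orbit over $\Lambda$, the coordinate $\zeta_j$ is the continuation of a solution of (2) along the path $z_j(\xi)$. Over $\eta\in\Lambda_0$, define $y_j$ by continuing $\zeta_j$ along the segment from $z_j(\eta)$ to $z_*$ and applying (3). The image under $z_j$ of the orbit segment from $\eta$ to $\sigma\eta$, closed up by two such segments, is homotopic to $\beta_{\eta_0,j}$. This proves (b). ∎

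Let $\|y\|=\max_j|y_j|$. Let $B_t$ be the compact set of points of $\Omega\times\mathbb C^k$ whose whole $\Psi_t$-orbit satisfies $\|y\|\le3$. A point of $B_t$ is *good* if $\|y\|\le2$ along its whole orbit. It is *forward good* if this holds at all sufficiently large times.

**Proposition 3.2.** *For every affine machine there is a standard rational family $F_t$ on $\mathbb R^{2k+4}$ with the following properties. The flow on $S_t$ has a compact global cross-section $\Sigma_t$ with return map $\Phi_t$. There is a continuous map $\operatorname{pr}:\Sigma_t\to B_t$ with $\operatorname{pr}\circ\Phi_t=\Psi_t\circ\operatorname{pr}$. Moreover:*

- (R1) *Over each good point $b$ lie two distinguished points $b^{\rm in},b^{\rm out}\in\Sigma_t$. The point $b^{\rm in}$ is in the closure of the basin of $0$.*
- (R2) *If $\operatorname{pr}p$ is forward good and $b'\in\omega(\operatorname{pr}p)$, then $\omega(p)$ contains $b'^{\rm in}$ or $b'^{\rm out}$.*
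- (R3) *If $b$ is good, there is $p\in\Sigma_t$ with $b'^{\rm in}\in\alpha(p)$ for all $b'\in\alpha(b)$, and $b'^{\rm out}\in\omega(p)$ for all $b'\in\omega(b)$.*
- (R4) *Let $b_\rho$, $0\le\rho\le3$, be a path in $B_t$ such that $b_0$ is good and $\|y\|=3$ at $b_3$. Suppose that $\|y\|\le2$ along the orbit of $b_\rho$ outside a bounded time interval independent of $\rho$. Then there are $\rho$ and $p\in\Sigma_t$ with $b'^{\rm out}\in\alpha(p)$ for all $b'\in\alpha(b_\rho)$, and $b'^{\rm in}\in\omega(p)$ for all $b'\in\omega(b_\rho)$.*

All the limit points $b'$ in these statements are good.

*Proof.* **The angular part.** Write $q=(q_0,q')\in\mathbb R\times\mathbb R^{2k+3}$. Fix $m\ge\deg W_t+2$ and put
$$H_1(q)=\big(0,\;q_0^{m-2}W_t(q'/q_0)\big),\qquad H(q)=|q|^2H_1(q)-\langle H_1(q),q\rangle q.$$
The field $H$ is polynomial, homogeneous of degree $m$, and tangent to spheres. In the chart $q'/q_0$ on the hemisphere $q_0>0$ of the unit sphere $\mathbb S$, it is a positive multiple of $W_t$. We identify this hemisphere with $\mathbb R^3\times\mathbb C^k$.

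We shall take $F_t(q)=H(q)+G(t,q)\,q$ for a scalar polynomial $G$. In polar coordinates $q=r\theta$, division by $r^{m-1}$ turns this into
$$\theta'=H(\theta),\qquad r'=\gamma(t,\theta,r):=r^{2-m}G(t,r\theta).\tag{4}$$
We denote the time in (4) by $s$ and use it only in the shell.

**The radial part.** Let $K\subset[0,1]\times\mathbb S$ be the union, over all $t$, of the orbit segments joining a point $b\in\Lambda_0\times\mathbb C^k$ to $\Psi_tb$ with $\|y\|\le2$ at both ends. It is compact. Let $O$ be obtained from
$$[0,1]\times\operatorname{int}N\times\{\|\zeta\|<R\}$$
by deleting the points of the cross-section with $\|y\|\ge3$. For large $R$, this is an open neighborhood of $K$.

Choose a smooth $\chi:[0,1]\times\mathbb S\to[0,1]$ that vanishes on $K$ and equals $1$ near the complement of $O$. By compactness there is $s_1>0$ such that $\chi=1$ for time $s_1$ along every angular orbit starting outside $O$. Fix $C$ with $(C-\frac32)s_1>3$, and put
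$$\gamma_0=(r-1)(3-r)-C\chi(t,\theta).$$
Extend $r^{m-2}\gamma_0$ from the shell to a smooth function that is negative off the shell. Approximate it in $C^1$ on $[0,1]\times\{|q|\le6\}$ by a rational polynomial, and subtract $(|q|/5)^{2n}$ with $n$ large. This gives a rational polynomial $G$ such that
$$G<0\ \text{ for }|q|\le\tfrac12\text{ and for }|q|\ge\tfrac72,$$
$$|\gamma-\gamma_0|<\tfrac12\ \text{ and }\ |\partial_r\gamma-\partial_r\gamma_0|<\tfrac12\ \text{ on the shell}.$$

The first condition, together with $DF_t(0)=G(t,0)\,\mathrm{Id}$, shows that the family is standard. Where $\chi=1$ we have $\gamma<\frac32-C$. Hence an orbit in the shell whose direction leaves $O$ enters $\{|q|<\frac12\}$ and tends to $0$.

By Lemma 3.1, the direction of an orbit in $S_t$ therefore lies in $\Lambda\times\mathbb C^k$ and crosses the section at points of $B_t$. Let $\Sigma_t$ consist of the points of $S_t$ whose direction is in the section, and let $\operatorname{pr}$ be the direction.

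**Proof of (R1)–(R3).** Put $I=[\frac12,\frac32]$ and $J=[\frac52,\frac72]$. Over $K$ we have
$$\gamma>\tfrac14\text{ on }[\tfrac32,\tfrac52],\qquad\partial_r\gamma>\tfrac12\text{ on }I,\qquad\partial_r\gamma<-\tfrac12\text{ on }J.$$
So while the direction is in $K$, the interval $J$ is invariant and uniformly contracted in forward time. The same holds for $I$ in backward time.

Over a good orbit there is thus exactly one entire radial solution in $I$, and exactly one in $J$. These define $b^{\rm in}$ and $b^{\rm out}$. Solutions starting just below $b^{\rm in}$ leave $I$ through $r=\frac12$. This proves (R1).

In (R2), the radial solution eventually stays in $I$ or eventually stays in $J$. By compactness, $\omega(p)$ contains a point over $b'$. Its entire radial solution lies in that same interval, so the point is $b'^{\rm in}$ or $b'^{\rm out}$.

For (R3), take the point over $b$ with $r=2$. Its radial solution lies in $I$ in the distant past and in $J$ in the distant future. Argue as for (R2).

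**Proof of (R4).** There is $s_0$ such that the angular orbit of every $b_\rho$ lies in $K$ for $|s|\ge s_0$. Let $r_\rho$ be the unique radial solution lying in $J$ for $s\le-s_0$. By uniqueness and compactness, $r_\rho(-s_0)$ is continuous in $\rho$. Consider two conditions on $\rho$:

- the corresponding orbit enters $\{|q|<\frac12\}$;
- $r_\rho(s)>\frac32$ for some $s>s_0$.

They are open and mutually exclusive. The first holds at $\rho=3$, because $b_3$ lies outside $O$. The second holds at $\rho=0$. By connectedness, neither holds for some $\rho$. The corresponding orbit lies in $S_t$, with radius in $J$ for $s\le-s_0$ and in $I$ for $s>s_0$. Conclude as for (R2). ∎

## 4. The machine

From now on, fix the set $P$ of Theorem D.

### 4.1 Stacks as registers

A *stack machine with a meter* is a finite directed graph whose edges carry at most one instruction each. An instruction pushes a specified symbol on a stack, pops a specified symbol from a stack, or applies a word in $D^{\pm1},T^{\pm1},T'^{\pm1}$ to one register called the *meter*. A top symbol is inspected by popping it and pushing it back.

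A *run* is a bi-infinite path together with compatible stack contents at all times. Stack contents are infinite words, read from the top. The meter imposes no condition on runs.

Number the stack symbols $0,\dots,n-1$, and choose $l$ with $\lambda^l(3+10n)\le1$. We obtain an affine machine by giving each stack a register and translating "push $a$" and "pop $a$" as
$$h_a(y)=\lambda^l(y+10a)\qquad\text{and}\qquad h_a^{-1}.$$

**Lemma 4.1.**

- (a) *The path of every $b\in B_t$ is the path of a run.*
- (b) *Along the orbit of $b\in B_t$, if the top symbols $a_1,\dots,a_k$ of a stack were pushed at earlier times, then its register equals $h_{a_1}\circ\dots\circ h_{a_k}(y')$ with $|y'|\le3$. The register has modulus at most $1$ whenever the top symbol was pushed earlier or is popped later.*
- (c) *Every run gives a $\Psi_t$-orbit in which all stack registers have modulus at most $1$. The meter at time $0$ can be prescribed arbitrarily.*

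*Proof.* Match the pushes and pops on each stack like parentheses. For $a\ne a'$, the map $h_{a'}^{-1}h_a$ is a translation by at least $10$ in modulus. This is incompatible with the bound $|y|\le3$. By induction on nesting, matched instructions therefore have the same symbol, and the instructions between them compose to the identity.

Give each stack cell the symbol of the push that created it or of the pop that removes it. If there is neither, give it any symbol. This proves (a). Statement (b) follows from the same cancellation, since $|h_a(y')|\le1$ for $|y'|\le3$. For (c), encode the contents $a_1a_2\dots$ by $\lim_k h_{a_1}\circ\dots\circ h_{a_k}(0)$. ∎

### 4.2 Words and the checker

Let $c(x)=\sum_{n\ge0}2x_n3^{-n-1}$, an embedding of $2^{\mathbb N}$ in $[0,1]$. A *token* is an element $a=(a^1,a^2)$ of $\Gamma=\{0,1\}^2$. A finite or infinite word over $\Gamma$ is a *$(t,x)$-word with error $\kappa$* if every finite factor $f$ satisfies
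$$\Big|\sum_{a\in f}(a^1-\tau(t))\Big|\le\kappa,\qquad\Big|\sum_{a\in f}(a^2-c(x))\Big|\le\kappa.$$
When $\kappa=1$ we simply say *$(t,x)$-word*. This property passes to factors and to reversals; the reversal of $w$ is written $w^R$. An infinite word is a $(t,x)$-word for at most one pair $(t,x)$.

Every finite $(t,x)$-word, including the empty word, extends to an infinite one. Indeed, on each track the partial sums lie in a closed interval of length $1$, and one of the two possible next bits keeps them there.

Let $\mathcal C\subset(\Gamma\times\Gamma)^{\mathbb N}$ be the set of pairs $(u,v)$ for which there are $t'\in[0,1]$ and $x\le x'$ in $P_{t'}$ such that $u$ is a $(t',x)$-word and $v$ is a $(t',x')$-word. By effective compactness, $\mathcal C$ is effectively closed.

**Lemma 4.2.** *There is a deterministic machine with four initially empty stacks, called the checker, that reads one letter of $\Gamma\times\Gamma$ per step and pushes at most one symbol on each stack per step. It rejects an infinite input at some step if and only if the input is not in $\mathcal C$.*

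*Proof.* Two stacks simulate a Turing tape, and two serve as buffers. The machine works in rounds. During a round, incoming letters are pushed on one buffer. Meanwhile the machine empties the other buffer and appends its letters, in the correct order, to the input prefix stored on the tape. It then advances an enumeration of cylinders whose union is the complement of $\mathcal C$. It rejects if the stored prefix extends the defining word of a cylinder enumerated so far. Otherwise it exchanges the buffers and begins a new round. ∎

### 4.3 The program

Our machine has a meter and seven stacks:

- stacks $0$ and $1$, over the alphabet $\Gamma\cup\{\#\}$;
- four *work stacks* for the checker, which treats $\#$ as the bottom of a stack;
- a *return stack*.

There are thus $8$ registers, and Proposition 3.2 gives a family on $\mathbb R^{20}$.

Put $\delta(a)=a^1-\tau(t)$, and extend $\delta$ additively to words. Adding $\delta(a)$ to the meter is the instruction $T^{a^1}T'^{-1}$.

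The machine consists of two mutually recursive procedures $\Pi_0$ and $\Pi_1$. With $j=1-i$, **procedure $\Pi_i$** is:

1. Push $\#\#$ on stack $j$ and on every work stack. Multiply the meter by $\lambda$. Initialize the checker's state and clear a flag.
2. While the top of stack $i$ is a token:
   - pop it, and call it $a$;
   - choose any token $a'$, and set the flag if $a'\ne a$;
   - add $\delta(a)$ to the meter;
   - run one checker step on $(a,a')$, and stop if it rejects;
   - call $\Pi_j$;
   - push $a'$ on stack $j$.
3. Stop if the flag is set.
4. While the top of stack $j$ is a token:
   - pop it, and call it $a$;
   - call $\Pi_j$;
   - push $a$ on stack $i$, and subtract $\delta(a)$ from the meter;
   - pop one symbol from each work stack whose top is not $\#$.
5. Pop $\#\#$ from stack $j$ and from every work stack. Divide the meter by $\lambda$.

The vertices of the graph record the position in the program and the local variables, which take finitely many values. "Stop" means that there is no outgoing edge, so it never occurs in a run.

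Each procedure has one *entry* vertex and one *exit* vertex. A call pushes a return address, including the caller's local variables, and moves to the entry vertex. From the exit vertex of $\Pi_j$ the machine pops the address of a call instruction of $\Pi_i$ and resumes after that instruction.

The *word* of an entry or exit of $\Pi_i$ is the maximal block of tokens on top of stack $i$ at that moment. It may be infinite. An entry is *matched* if the address just pushed is later popped. The segment from a matched entry to the corresponding exit is a *complete call*.

**Lemma 4.3.** *In any run, an entry or exit of $\Pi_i$ with finite word $w=w_1\dots w_n$ begins or ends a complete call. This call has the following properties.*

- *It restores all stacks and the meter, and its path depends only on $(i,w)$.*
- *Its direct subcalls have words $(w_1\dots w_k)^R$, for $k=0,1,\dots,n-1,n-1,\dots,1,0$, in this order.*
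- *In line 2 the checker reads $(w,w)$ without rejecting, and the meter changes by $\delta(w)$.*

*Conversely, if $w$ is a $(t,x)$-word with $x\in P_t$, this path can be executed from any stack contents in which stack $i$ begins with $w\#$.*

*Proof.* For entries, use induction on $n$. The subcalls have shorter words, so they are complete and restore everything. Line 2 therefore ends after $n$ iterations. Since the run passes line 3, every choice was $a'=a$. Line 4 moves the tokens back, undoes the additions to the meter, and erases the at most $n$ symbols that the checker left on each work stack. Line 5 then undoes line 1.

The converse follows by the same induction. The words of the subcalls are $(t,x)$-words, and $(w,w)$ is a prefix of an element of $\mathcal C$.

For exits, use induction on $n$ and read the run backward. At the head of loop 4, the run has come from an iteration of that loop if the top of stack $i$ is a token, and from line 3 otherwise. At the head of loop 2, it has come from an iteration of that loop if the top of stack $j$ is a token, and from line 1 otherwise.

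Just before line 5, stack $j$ has $\#$ on top. Going backward we thus pass through $n$ iterations of loop 4, then $n$ iterations of loop 2, and then line 1. Each exit met on the way has a word of length less than $n$. By induction it ends a complete call, and the return address shows that this call was made by the instruction under consideration. We arrive at an entry with a word of length $n$, to which the first part applies. ∎

**Lemma 4.4.** *Every run is of one of the following two types.*

**Type I.** *Every entry is matched, and the run is exhausted by a sequence of complete calls, each a direct subcall of the next.*

**Type II.** *Exactly one exit and one entry have infinite words, $u^-$ and $u$ respectively. They belong to the same procedure $\Pi_i$. The exit comes first, with no entry or exit between the two. Either $u^-=u$, or one of these words is the other with its first token deleted. Moreover:*

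- *After this entry and line 1, the run stays in loop 2. It reads $u$, writes an infinite word $v$ called the output, and makes complete subcalls on the reversed prefixes of $v$.*
- *Before this exit and line 5, the run has always been in loop 4, making complete subcalls on the reversed prefixes of $u^-$.*

*In both types, there are complete calls of $\Pi_0$ whose word lengths tend to infinity and whose starting times tend to $+\infty$. The same holds with $-\infty$.*

*Proof.* Every cycle of the graph contains an entry or exit vertex, so every run contains entries or exits.

Suppose that all their words are finite. A complete call is made from loop 2 or loop 4 of the other procedure. As in Lemma 4.3, we reach an entry of that procedure by going backward in the first case, and an exit by going forward in the second. So the given call is a direct subcall of a complete call. Repeating this gives Type I.

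Otherwise some entry or exit of some $\Pi_i$ has an infinite word. Lemma 4.3 and its proof give the stated future of such an entry and the stated past of such an exit.

Such an entry is called by $\Pi_j$ while stack $i$ consists only of tokens. The caller is therefore not in the first iteration of loop 2, so the preceding entry or exit is an exit of $\Pi_i$. Likewise, after such an exit the caller cannot reach line 5 without another call, so the next entry or exit is an entry of $\Pi_i$. Between the two, apart from inspections, the caller pushes one token on stack $i$, pops one, or does both in that order. This gives Type II.

The last statement is clear for Type II, since a long complete call contains long complete calls of both procedures. In Type I, every direct subcall of length $k\ge1$ has direct subcalls of the same caller, of length $k-1$, both before and after it. Apply this to the exhausting sequence. ∎

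The type, the words of complete calls, and the words $u^-,u,v$ can all be read from the path. So we may speak of them for a point $b\in B_t$. For the rest of this section and the next, fix $t$ and write $\Psi=\Psi_t$.

### 4.4 Labels

**Lemma 4.5.** *There is a continuous map $\ell:B_t\to P_t$ such that $\ell(b)\le\ell(\Psi b)$, and $\ell$ changes at most once along each orbit. If $b$ has an unmatched entry at time $0$, then its output is a $(t,\ell(b))$-word and $b$ is forward good.*

*Proof.* **Type I.** Let $w^{(m)}$ be the words of the exhausting calls. By Lemma 4.3, a call with word $w$ has sub-subcalls on exactly those nonempty factors of $w$ that avoid its first and last positions, and possibly on the empty word. Hence $w^{(m)}$ occurs in $w^{(m+2k)}$ with at least $k$ tokens on each side. It is therefore a prefix of the words of arbitrarily long complete calls.

The checker rejects none of these words. By König's lemma, $(w^{(m)},w^{(m)})$ is a prefix of an element of $\mathcal C$. Thus the compact sets
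$$\{(t',x)\in P:\ w^{(m)}\text{ is a }(t',x)\text{-word}\}$$
are nonempty. They decrease with $m$. Since $|w^{(m)}|\to\infty$, their intersection is a single point $(t',x)$.

The meter is bounded by $3$, so $|\delta(w^{(m)})|\le6$. This gives $|w^{(m)}|\,|\tau(t)-\tau(t')|\le7$, and hence $t'=t$. Put $\ell=x$ along this orbit.

**Type II.** The checker never rejects $(u,v)$. So $u$ is a $(t',x)$-word and $v$ is a $(t',x')$-word for some $x\le x'$ in $P_{t'}$. The meter bound, applied to the prefixes of $u$, again gives $t'=t$. Put $\ell=x$ before the unmatched entry, and $\ell=x'$ from that time on. Note that $u^-$ is a $(t,x)$-word with error $2$.

**Continuity.** In both types, the word of a complete call starting at time $n$ is a $(t,\ell(\Psi^nb))$-word with error $2$.

Given $b$ and $k$, choose a complete call with a word of length at least $k$. Choose its starting time $n$ so that every entry in the interval $(\min(0,n),\max(0,n)]$ is matched. This is possible by Lemma 4.4: take $n<0$ if there is an unmatched entry at a positive time, and $n>0$ otherwise.

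Every $b'\in B_t$ near $b$ has the same complete call and the same matched entries in this interval. Hence $\ell(b)=\ell(\Psi^nb)$ and $\ell(b')=\ell(\Psi^nb')$, so
$$|c(\ell(b))-c(\ell(b'))|\le4/k.$$
Since $c$ is an embedding, $\ell$ is continuous.

**Forward goodness.** Consider the times after line 1 of the unmatched call of $\Pi_i$. On stack $j$ and on the work stacks, the lower of the two new symbols $\#$ is never popped. The return address of the call is never popped either. On stack $i$, every token of $u$ is eventually popped. So every top symbol was pushed earlier or is popped later, and Lemma 4.1(b) bounds the stack registers by $1$.

If $\rho$ is the value of the meter at the entry, its values at these times have the form
$$\lambda^k\rho+\sum_{m=0}^{k-1}\lambda^m\delta(f_m),\qquad k\ge1,\tag{5}$$
where each $f_m$ is a factor of $u$ or $v$. Their modulus is at most $3\lambda+1/(1-\lambda)<2$. ∎

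### 4.5 Connecting orbits and reference points

**Lemma 4.6.** *Let $x\le x'$ in $P_t$. Let $u$ be an infinite $(t,x)$-word and $v$ an infinite $(t,x')$-word. There is a path $b(u,v,\rho)$, $0\le\rho\le3$, in $B_t$ with the following properties.*

- *Each point is of Type II, with an unmatched entry of $\Pi_0$ at time $0$, with $u^-=u$, and with output $v$.*
- *The meter at time $0$ equals $\rho$.*
- *The point $b(u,v,0)$ is good, and $\|y\|\le2$ along all these orbits outside a fixed bounded time interval.*

*Proof.* At time $0$, let stack $0$ contain $u$, and let stack $1$ and the work stacks contain only $\#$. In the future, let $\Pi_0$ read $u$ and choose $v$. The checker never rejects, and all subcalls can be executed by Lemma 4.3.

Just before time $0$, let $\Pi_0$ exit and return to loop 2 of $\Pi_1$ with the flag clear. Then $\Pi_1$ pushes a token on stack $0$, finds $\#$ on stack $1$, passes line 3, pops the token again, and calls $\Pi_0$.

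For the earlier past, consider for each $k\ge0$ the following configuration at the head of loop 4 of $\Pi_0$. Stack $0$ contains $u_{k+1}u_{k+2}\dots$, stack $1$ contains $(u_1\dots u_k)^R\#\#\cdots$, and the work stacks contain only $\#$. One iteration leads from configuration $k+1$ to configuration $k$. Configuration $0$ leads to the required exit.

This defines a run. Apply Lemma 4.1(c) with meter value $\rho$. From the division in line 5 of the past call until the multiplication in line 1 of the future call, the meter equals $\rho$. At all other times it has the form (5). ∎

**Lemma 4.7.** *Let $x\in P_t$ and let $v$ be an infinite $(t,x)$-word. There is a good point $b_v$, with $\ell=x$ along its orbit, that has the following property. If $b\in B_t$ is of Type II with $i=0$, then $b_v\in\omega(b)$ when the output of $b$ is $v$, and $b_v\in\alpha(b)$ when $u^-=v$.*

*Proof.* Let $C_k$ be the path of the complete call of $\Pi_1$ with word $(v_1\dots v_k)^R$. It contains a nested chain of calls with word lengths $k,k-1,\dots,0$. Mark the entry of the innermost one. The distances from the mark to the two ends of $C_k$ tend to infinity with $k$.

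At the mark, $k$ of these calls have executed line 1 but not line 5. So on each stack at least the top $\lfloor k/2\rfloor$ symbols were pushed during $C_k$. The meter equals $\lambda^k$ times its value at the start of $C_k$, plus a number determined by $C_k$.

By Lemma 4.1(b), the set of points of $B_t$ whose path contains $C_k$ with the mark at time $0$ therefore has diameter tending to $0$. The orbit of $b(v,v,0)$ visits each of these sets. Let $b_v$ be a subsequential limit of these visits. It is good, and its orbit has label $x$ by continuity of $\ell$.

Any $b$ as in the statement visits the same sets, at times tending to $+\infty$ or to $-\infty$ respectively. ∎

## 5. Proof of Theorem D

Let $F_t$ be the family given by Proposition 3.2 for our machine. For $p\in\Sigma_t$ write $\ell(p)=\ell(\operatorname{pr}p)$. Let $\ell^-(p)$ and $\ell^+(p)$ be the eventual values of $\ell$ on the backward and forward orbits, so that
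$$\ell^-(p)\le\ell(p)\le\ell^+(p).$$
For $x\in P_t$ define the nonempty set
$$M_x=\{b_v^{\rm in},\,b_v^{\rm out}:\ v\text{ is an infinite }(t,x)\text{-word}\}\subset\Sigma_t.$$
On $M_x$ we have $\ell^-=\ell=\ell^+=x$.

**Step 1. For every $p\in\Sigma_t$, the set $\omega(p)$ meets $M_{\ell^+(p)}$, and $\alpha(p)$ meets $M_{\ell^-(p)}$.**

By Lemma 4.4, choose times $n_k\to\pm\infty$ at which complete calls of $\Pi_0$ start, with word lengths tending to infinity. Let $p'$ be a limit point of $\Phi_t^{n_k}(p)$. Then $\ell(p')=\ell^\pm(p)$, and the path of $p'$ has an unmatched entry of $\Pi_0$ at time $0$.

By Lemma 4.5, $\operatorname{pr}p'$ is forward good and its output $v$ is a $(t,\ell^\pm(p))$-word. By Lemma 4.7 and (R2), $\omega(p')$ contains $b_v^{\rm in}$ or $b_v^{\rm out}$. The limit set of $p$ that contains $p'$ also contains $\omega(p')$.

**Step 2. If an attractor $A$ of $\Phi_t$ meets $M_x$, it contains $M_{x'}$ for every $x'\ge x$ in $P_t$.**

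Let $u$ be an infinite $(t,x)$-word and $v$ an infinite $(t,x')$-word. Apply (R4) to the path $b(u,u,\rho)$. By Lemma 4.7, we obtain a point whose $\alpha$-limit set contains $b_u^{\rm out}$ and whose $\omega$-limit set contains $b_u^{\rm in}$. The same holds for $v$.

Applying (R3) to $b(u,v,0)$ gives a point whose $\alpha$-limit set contains $b_u^{\rm in}$ and whose $\omega$-limit set contains $b_v^{\rm out}$. By (1),
$$b_u^{\rm out}\in A\ \Rightarrow\ b_u^{\rm in}\in A\ \Rightarrow\ b_v^{\rm out}\in A\ \Rightarrow\ b_v^{\rm in}\in A.$$

**Step 3. $\mathsf{Att}(S_t)\cong\mathcal L(P_t)$.**

For an attractor $A$ of $\Phi_t$, put $\Delta(A)=\{x\in P_t:M_x\subset A\}$. By Step 2 this is an up-set, and $M_x\cap A=\varnothing$ for $x\notin\Delta(A)$. By Step 1 and (1),
$$A=\{p\in\Sigma_t:\ \ell^-(p)\in\Delta(A)\}.\tag{6}$$
It follows that $\ell(A)=\Delta(A)$.

If $p\in A^*$, then $\omega(p)\subset A^*$ meets $M_{\ell^+(p)}$. So $\ell^+(p)\notin\Delta(A)$, and hence $\ell(p)\notin\Delta(A)$. Conversely, let $x\notin\Delta(A)$ and $p\in M_x$. Then $\omega(p)$ meets $M_x$, so it is not contained in $A$, and $p\in A^*$.

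Thus $\ell(A^*)=P_t\setminus\Delta(A)$. Both $\Delta(A)$ and its complement are compact, so $\Delta(A)\in\mathcal L(P_t)$.

Now let $\Delta\in\mathcal L(P_t)$. The set $\ell^{-1}(\Delta)\subset\Sigma_t$ is clopen and forward invariant, so it is an attracting neighborhood. Its attractor is $A=\{p:\ell^-(p)\in\Delta\}$, and $\Delta(A)=\Delta$.

Together with (6), this shows that $A\mapsto\Delta(A)$ is an order isomorphism. Since $\Sigma_t$ is a global cross-section of $S_t$, the claim follows.

**Step 4. $\mathsf{Att}^+(F_t)\cong\mathsf{Att}(S_t)$.**

Since $S_t$ is the repeller dual to $\{0\}$, it suffices to show that every nonempty attractor $A$ of $F_t$ contains $0$. If it does not, then $A\subset S_t$, and $A$ is a nonempty attractor of $S_t$. By (6) it contains some point $b_v^{\rm in}$. But $A$ attracts a neighborhood of this point in $\mathbb R^{20}$, and by (R1) that neighborhood contains points tending to $0$. This is a contradiction. ∎

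## 6. Proofs of the remaining results

**Proof of Theorem A.** Let $Z_0,Z_1,\dots$ list the cylinders of $2^{\mathbb N}$, and let $E_0,E_1,\dots$ be the standard list of c.e. sets. Put $t_m=1/(m+4)$. Choose computably pairwise disjoint rational open intervals $I_m\subset(0,\frac13)$ with $t_m\in I_m$. Put $\iota(z)=(1+c(z))/2$ for $z\in2^{\mathbb N}$.

Let $P$ be the complement in $[0,1]\times2^{\mathbb N}$ of the union of the sets
$$I_m\times Z_n\quad(n\in E_m)\qquad\text{and}\qquad\Big((\tfrac13,1]\setminus\iota\{z:z_n=0\}\Big)\times Z_n\quad(n\in\mathbb N).$$
Then $P$ is effectively closed, and
$$P_{t_m}=2^{\mathbb N}\setminus\bigcup_{n\in E_m}Z_n,\qquad P_{\iota(z)}=2^{\mathbb N}\setminus\bigcup_{z_n=1}Z_n.$$
So every closed set is a slice of $P$. Every effectively closed set is the slice at a rational parameter computable from its index. Apply Theorem D and Lemma 2.1. ∎

**Proof of Theorem B.** Theorem A gives (a)⇒(c) and (a)⇒(d). Proposition 2.2 gives (b)⇒(a).

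For (c)⇒(b), choose an isolating neighborhood $N$ of $S$ that is a finite union of closed rational boxes. Multiply the field by a computable, compactly supported Lipschitz cutoff equal to $1$ near $N$. The resulting flow $\varphi$ is computable, and
$$S=\{q:\varphi^s(q)\in N\text{ for all }s\in\mathbb Q\}$$
is effectively closed. So $(S,\varphi^1)$ is a computable system.

For (d)⇒(a), the global attractor is an isolated invariant set, so $\mathsf{Att}(F)$ is recursively presented. Since $\mathsf{Att}^+(F)\cong L$, it has a least element $A_0$ and equals the interval $[A_0,1]$. This interval is the quotient of $\mathsf{Att}(F)$ by the single relation $A_0=0$.

The statement for real coefficients follows from Theorem A(1) and the countability of attractor lattices. ∎

**Proof of Corollary C.** Use the family just constructed. For rational $t$, equality of terms in $\mathcal L(P_t)$ is c.e., uniformly in $t$. This gives the upper bounds in items 2 and 3.

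1. Feiner [Fe] constructed a recursively presented Boolean algebra with no computable copy. Realize it as $\mathsf{Att}^+(F_t)$ with $t$ rational. From a computable copy of $\mathsf{Att}(F_t)$ we would obtain one of this algebra, by deleting the least element and finding complements by search.

2. The isomorphism problem for computable Boolean algebras is $\Sigma^1_1$-complete [GK]. Theorem A(2) reduces it to ours.

3. The set $\{0^\infty\}\cup\{0^n10^\infty:n\notin E_m\}$ is effectively closed, uniformly in $m$. Its lattice is finite exactly when $E_m$ is cofinite, and cofiniteness is $\Sigma^0_3$-complete.

4. Every slice at a rational parameter equals some $P_{t_m}$, and $P_{t_m}$ depends only on $E_m$. Apply Rice's theorem.

5. Chain components correspond to prime ideals of the attractor lattice [KV, Theorem A]. By Priestley duality, those of $F_t$ correspond to the points of $P_t$ together with one further point. For compact $Y\subset2^{\mathbb N}$, put $z_n(Y)=1$ exactly when $Z_n\cap Y=\varnothing$. The map $Y\mapsto\iota(z(Y))$ is continuous, and the slice at this parameter is $Y$. By Hurewicz's theorem [Ke, 27.5], the countable compact subsets of $2^{\mathbb N}$ do not form a Borel set.

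6. Given a Turing machine, take the effectively closed set consisting of $0^\infty$ and, if the machine halts at exactly step $n$, also $0^n10^\infty$. Compute a rational $t$ with this slice. Then $F_t$ has three nonempty attractors if the machine halts, and two otherwise. As in Proposition 2.2, it is a c.e. condition that two attracting neighborhoods have the same attractor. Given the proposed list, with $\varnothing$ added, it would therefore be a c.e. condition that the list represents at most three attractors in total. This would make non-halting c.e., a contradiction. ∎

## References

[CDF] P. Cintioli, A. Della Corte, M. Farotti, *On linearly ordered sets of chain components*, arXiv:2507.21798.

[CMP] R. Cardona, E. Miranda, D. Peralta-Salas, *Turing universality of the incompressible Euler equations and a conjecture of Moore*, arXiv:2104.04356.

[Co] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, AMS, 1978.

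[COT] J. Cassaigne, N. Ollinger, R. Torres-Avilés, *A small minimal aperiodic reversible Turing machine*, J. Comput. System Sci. 84 (2017).

[Fe] L. Feiner, *Hierarchies of Boolean algebras*, J. Symbolic Logic 35 (1970).

[GCB] D. Graça, M. Campagnolo, J. Buescu, *Computability with polynomial differential equations*, Adv. Appl. Math. 40 (2008).

[GK] S. Goncharov, J. Knight, *Computable structure and non-structure theorems*, Algebra and Logic 41 (2002).

[GZ] D. Graça, N. Zhong, *An analytic system with a computable hyperbolic sink whose basin of attraction is non-computable*, arXiv:1409.1163.

[Ho] P. Hooper, *The undecidability of the Turing machine immortality problem*, J. Symbolic Logic 31 (1966).

[Je] E. Jeandel, *On immortal configurations in Turing machines*, CiE 2012.

[Ka] J. Kari, *A small aperiodic set of Wang tiles*, Discrete Math. 160 (1996).

[Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

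[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge, 1995.

[KMV1] W. Kalies, K. Mischaikow, R. Vandervorst, *Lattice structures for attractors I*, arXiv:1307.1737.

[KMV2] W. Kalies, K. Mischaikow, R. Vandervorst, *Lattice structures for attractors II*, arXiv:1409.5405.

[KMV3] W. Kalies, K. Mischaikow, R. Vandervorst, *Lattice structures for attractors III*, arXiv:1911.09382.

[KO] J. Kari, N. Ollinger, *Periodicity and immortality in reversible computing*, MFCS 2008.

[Ko] M. Korda, *Lyapunov stability of polynomial vector fields is undecidable*, arXiv:2609.22058, with supplementary material.

[KV] W. Kalies, R. Vandervorst, *Priestley duality and representations of recurrent dynamics*, arXiv:2407.14359.

[Li] X. Liu, *Monodromy computation model*, arXiv:2611.04377.

[Mo] C. Moore, *Generalized shifts: unpredictability and undecidability in dynamical systems*, Nonlinearity 4 (1991).

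[RS] C. Rojas, M. Sablik, *On the algorithmic descriptive complexity of attractors in topological dynamics*, arXiv:2311.15234.

[SLL] I. Shevchenko, J. Liu, X. Liu, *Global asymptotic stability of homogeneous polynomial vector fields is undecidable*, arXiv:2610.12434.

[Wi] F. W. Wilson, *On the minimal sets of non-singular vector fields*, Ann. of Math. 84 (1966).
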